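# The Smoothed and Average-Case Complexity of Computing Thiele, OWA and Monroe Committees

Claude

*Autonomous unpublished manuscript*

## Abstract

Many voting rules are NP-hard to compute, but it is much less clear which of them are hard on typical elections. Xia and Zheng (2021, 2022) proved smoothed hardness in models where an adversary can bias the votes enough to encode a hard instance. Their reductions do not apply to Impartial Culture (IC), where every vote is uniformly random.

We prove hardness under IC, and hence under every neutral model of rankings, for the main optimization-based committee rules. Assuming that Learning With Errors (LWE) is subexponentially hard, we obtain a dichotomy: a Thiele or Borda-based OWA rule is smoothed poly-time if and only if its weights are constant. The Monroe rule is also hard.

For Proportional Approval Voting (PAV), we give a worst-case to average-case reduction. An efficient algorithm that is correct on a $1-n^{-\varepsilon}$ fraction of elections with $n$ agents would find short vectors in every lattice. Under the LWE assumption, no efficient algorithm is correct on any constant fraction of elections.

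## 1 Introduction

NP-hardness of winner determination is often held against a voting rule. Yet an NP-hardness proof only exhibits some difficult elections, and these may be rare. For example, Dodgson scores are NP-hard to compute, but a greedy algorithm finds them on almost all elections with many agents (McCabe-Dansted, Pritchard, and Slinko 2008; Homan and Hemaspaandra 2009).

Baumeister, Hogrebe, and Rothe (2020) therefore suggested studying voting rules through smoothed analysis (Spielman and Teng 2004). Xia and Zheng (2021) carried this out for Kemeny and Slater. They later treated Dodgson, Young, Chamberlin–Courant and Monroe, and named a dichotomy theorem as a goal (Xia and Zheng 2022). In these hardness proofs, the adversary writes a worst-case instance into the profile so that it survives the noise. Such proofs leave the following question unanswered.

> *Which voting rules are hard to compute even when the votes are pure noise?*

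**Our Model.** We answer this question for Thiele rules, Borda-based ordered weighted average (OWA) rules, and the Monroe rule. We use the single-agent preference models of Xia (2020). An adversary picks one distribution per agent from a set $\Pi_m$, and the ballots are drawn independently. Every neutral model of rankings has IC as a mixture, so hardness under IC implies hardness in all of them.

**Our Contributions.** Theorem 1 is a dichotomy. Rules with constant weights are in P. Under subexponential LWE, no other Thiele or Borda-based OWA rule has a smoothed poly-time algorithm, and neither does Monroe. The number of agents can be any fixed positive power of the number $m$ of alternatives. For the best-known rules, exponential hardness of LWE even makes brute force nearly optimal on random elections (Corollary 1).

We then consider algorithms that may return a wrong committee without warning. Theorem 2 shows that computing PAV on all but an $n^{-\varepsilon}$ fraction of elections is as hard as approximating *worst-case* lattice problems within polynomial factors. This reduction is classical and runs in polynomial time. Theorem 3 shows that, under the LWE assumption, no constant success probability is achievable. Both theorems concern elections with many more alternatives than agents, and both extend to every neutral model of rankings (Corollary 2).

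**Related Work and Discussions.** Worst-case hardness of these rules is due to Procaccia, Rosenschein, and Zohar (2008), Lu and Boutilier (2011), Aziz et al. (2015), and Skowron, Faliszewski, and Lang (2016). The closest smoothed result is that of Xia and Zheng (2022) for Chamberlin–Courant and Monroe. It assumes only NP $\ne$ ZPP, but it needs a distribution that almost always leaves the top $m^{\Omega(1)}$ positions of a ranking intact. We remove this condition at the price of a cryptographic assumption. We know of no earlier worst-case to average-case reduction for winner determination. Our methods do not cover Kemeny or Slater.

Theorem 1 uses quiet planting, in which a good solution is hidden in an instance that looks random (see Bandeira et al. 2021). It replaces a random matrix by a noisy low-rank one, a device of Goldwasser et al. (2010). Gupte, Vafa, and Vaikuntanathan (2022) used that device for sparse secrets. Vardi (2026) derives hardness of a related problem, learning juntas, from subexponential LWE.

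The closest work to Theorems 2 and 3 is by Vafa and Vaikuntanathan (2025). They reduce lattice problems to finding a signed sum of Gaussian vectors that is much shorter than a single summand. An optimal PAV committee leaves an imbalance as large as a single summand, which requires a different argument. We borrow binary decomposition from Boneh et al. (2013). The tree of oracle calls follows Blum, Kalai, and Wasserman (2003) and Brakerski, Stephens-Davidowitz, and Vaikuntanathan (2021). Lemma 1 is related to the discrepancy bounds of Hoberg and Rothvoss (2019), but is proved by absorption.

## 2 Preliminaries

**Basics of Voting.** There are $m$ alternatives and $n$ agents. A profile consists of $n$ rankings or $n$ approval sets. A *committee* is a set $W$ of $k$ alternatives. Logarithms are base 2.

A *weight sequence* $w=(w_1,w_2,\dots)$ consists of rationals in $[0,1]$, with $w_j$ computable in time $\mathrm{poly}(j)$. Let $F(j)=w_1+\dots+w_j$. Each rule below selects the committees of maximum score.

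- **$w$-Thiele.** An agent's *utility* is the number of members she approves. She contributes $F(\text{utility})$ to the score.
- **$w$-Borda (OWA).** An agent gives each alternative one point for every alternative she ranks below it. She contributes $\sum_j w_jb_j$, where $b_j$ is the number of points of her $j$-th favorite member.
- **Monroe.** Agents are assigned to members so that each member receives $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ of them. An agent contributes the Borda points, or the approval indicator, of her assigned member. The best assignment determines the score.

Constant weights give Approval Voting and $k$-Borda. The weights $(1,0,0,\dots)$ give the two Chamberlin–Courant (CC) rules. The weights $w_j=1/j$ give PAV and Harmonic Borda.

**Definition 1 (COMMITTEE and SCORE).** Fix a rule. In COMMITTEE, we receive a profile and $k$, and must output an optimal committee. In SCORE, we also receive a threshold, and must decide whether some committee reaches it.

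**Definition 2 (Models).** A *model* specifies, for each $m$, a nonempty set $\Pi_m$ of distributions over ballots. It is *neutral* if each $\Pi_m$ is closed under renaming alternatives. *IC* is the model containing only the uniform distribution. A model *covers IC* if the uniform distribution lies in the convex hull of each $\Pi_m$.

**Example 1.** Averaging any distribution over rankings across all $m!$ renamings gives the uniform distribution. Thus every neutral model of rankings covers IC, including the Mallows and Plackett–Luce models of Xia and Zheng (2021). So does the model in which the adversary picks an approval set and each entry is flipped independently with a given probability.

**Definition 3 (Efficiency).** An algorithm is *smoothed poly-time* if it is always correct and its expected runtime is $\mathrm{poly}(m,n)$, uniformly over $\vec\pi\in\Pi_m^n$ and the other inputs. A *heuristic with success probability $\delta$* is a randomized poly-time algorithm that is correct with probability at least $\delta$ for every such choice. It is *errorless* if it always gives the correct answer or reports failure.

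**Proposition 1.** *Suppose a model covers IC. A heuristic for the model has at least the same success probability under IC. A smoothed poly-time algorithm for the model yields an errorless heuristic under IC with success probability $1-1/m$.*

*Proof.* Write the uniform distribution as a convex combination of members of $\Pi_m$. Draw each agent's distribution independently with these weights. The resulting profile has law IC. Hence success probability and expected runtime under IC are averages over the adversary's choices. For the second statement, stop the algorithm after $m$ times its runtime bound and apply Markov's inequality. ∎

**Lattice Problems.** In SIVP, we receive a $d$-dimensional lattice and must find $d$ linearly independent lattice vectors whose maximum length is as small as possible. No polynomial-time algorithm is known to approximate it within a polynomial factor. We use the following form of Ajtai's theorem.

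**Fact 1 (Ajtai 1996; Micciancio and Regev 2007).** *Let $m$ and $q\ge 8dm$ be polynomially bounded in $d$. Suppose a poly-time algorithm, given a uniform $M\in\mathbb Z_q^{d\times m}$, finds a nonzero $z\in\{0,1\}^m$ with $Mz\equiv0\pmod q$ with probability $1/\mathrm{poly}(d)$. Then SIVP can be approximated within $\mathrm{poly}(d)$ on every lattice in randomized polynomial time.*

In *LWE*, we must distinguish uniform samples in $\mathbb Z_q^d\times\mathbb Z_q$ from samples $(a,\langle a,s\rangle+e)$. The secret $s$ is uniform and shared by all samples. Each $a$ is uniform, and each $e$ is obtained by rounding a centered Gaussian of variance $d$. *LPN* is the same problem with $q=2$ and $\Pr(e=1)=1/4$. The *advantage* of a distinguisher is the difference between its two acceptance probabilities.

**Assumption 1.** For every efficiently computable modulus $d\le q\le2^{\log^4d}$, no algorithm running in time $2^{d^{0.8}}$ has advantage $2^{-d^{0.8}}$ against LWE for all large $d$.

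The best known attacks in this range take time $2^{d/\mathrm{polylog}\,d}$. LWE is also supported by Regev's (2009) quantum reduction from worst-case lattice problems. Our reductions sample real probabilities with exponentially small error, which we omit from the estimates.

## 3 Smoothed Dichotomy for Thiele, OWA and Monroe

**Theorem 1 (Smoothed Dichotomy).** *Consider a $w$-Thiele rule, a $w$-Borda rule, or the Monroe rule with either ballot format.*

1. *If the rule has a constant weight sequence, then COMMITTEE and SCORE are solvable in polynomial time.*
2. *Otherwise, under Assumption 1, neither problem has a smoothed poly-time algorithm in any model that covers IC.*

*More precisely, in case 2, fix rationals $\alpha,K>0$. Suppose an errorless heuristic for SCORE has success probability $m^{-K}$ under IC whenever $m$ is large, $n=\lceil m^\alpha\rceil$ and $k\le\log m$. Then LPN, and LWE with a prime modulus in $[d,2d]$, have distinguishers with runtime $2^{O(d^{3/4}\log d)}$ and advantage $2^{-O(d^{3/4}\log d)}$.*

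*Proof.* With constant weights, the score is a sum over the members, so the $k$ individually best alternatives are optimal. By Proposition 1, it remains to prove the last statement.

The idea is to give each alternative its own LWE secret. There are so many committees that the secrets of one of them sum to zero. The ballots then have a small parity bias on this committee. Any nonconstant weight sequence turns that bias into an unusually high score. An errorless heuristic that certifies low scores under IC therefore distinguishes the two cases.

The proof has four steps. For Monroe, we use the CC weights until Step 4.

**Step 1. Choose the parameters.** Let $\Delta_k=\sum_{j=0}^k(-1)^{k-j}\binom kjF(j)$. Newton's formula reads
$$F(j)=\sum_{i\ge0}\binom ji\Delta_i.\tag{1}$$
Claims 1 and 2 are proved in the Appendix.

**Claim 1.** *If $w$ is not constant, there is a constant $C$ such that, for every large integer $\ell$, some $k\in[\ell,C\ell^2]$ satisfies $|\Delta_k|\ge k^{-3k}$.*

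Given $d$, find such a $k$ for $\ell=\lceil d^{1/4}\rceil$. Set
$$m=2^{\lceil10d^{3/4}\log d\rceil},\qquad n=\lceil m^\alpha\rceil,\qquad\gamma=\frac{8^{-k}k^{-3k}}{k+1}.$$
Since $k=O(\sqrt d)$, we have $k\le\log m$ and $\gamma=m^{-o(1)}$. Since $k\ge d^{1/4}$ and $q\le 2d$, we have $\lfloor m/k\rfloor^k\ge q^{2d}$.

Fix $k$ disjoint blocks of $\lfloor m/k\rfloor$ alternatives. A *transversal* is a committee with one member in each block.

**Step 2. Turn a matrix into a profile.** Given $Y\in\mathbb Z_q^{n\times m}$, proceed as follows.

1. Draw independent signs $x_{ic}\in\{\pm1\}$ with means $\cos(2\pi Y_{ic}/q)$.
2. If $\Delta_k<0$, negate the signs of all alternatives in the first block.
3. Draw $p_{ic}$ uniformly from $[0,\frac12)$ if $x_{ic}=1$, and from $[\frac12,1)$ otherwise.
4. Let agent $i$ approve $\{c:p_{ic}<\frac12\}$, or rank the alternatives by increasing $p_{ic}$.

If $Y$ is uniform, the $p_{ic}$ are independent and uniform on $[0,1)$, so the profile has law IC.

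Fix an agent and drop the index $i$. Let $N_W(y)=|\{c\in W:p_c<y\}|$. Define her normalized contribution by
$$g(W)=F\big(N_W(\tfrac12)\big)\qquad\text{or}\qquad g(W)=\frac1{m-k}\sum_{c'\notin W}F\big(N_W(p_{c'})\big)$$
for approvals and rankings, respectively. Her Thiele contribution is $g(W)$. Her $w$-Borda contribution is $\sum_{j\le k} w_j(k-j)+(m-k)g(W)$.

In both cases $0\le g\le k$. Under IC, the mean $\bar g$ of $g(W)$ is independent of $W$ and easy to compute. Let $t$ be the score corresponding to an average normalized contribution of $\bar g+\gamma/2$. By Hoeffding's inequality and a union bound, the probability under IC that some committee reaches $t$ is at most
$$m^k\exp\big(-\gamma^2n/(2k^2)\big)\le2^{-d}.$$

**Step 3. Find a good committee in the pseudorandom case.** Now let
$$Y_{ic}=\langle a_i,s_c\rangle+e_{ic},\tag{2}$$
with independent uniform vectors $a_i,s_c$ and independent errors. A *relation* on a nonempty set $J$ of alternatives is a vector $z\in\{\pm1\}^J$ with $\sum_{c\in J}z_cs_c=0$.

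**Claim 2.** *With probability $1-2^{-\Omega(d)}$, there is a transversal $W$ such that $\sum_{c\in W}s_c=0$ and no nonempty $J\ne W$ with $|J\setminus W|\le1$ has a relation.*

Fix such secrets and such a $W$. The agents are now independent and identically distributed. The error distribution is symmetric, and $\eta=\mathbb E\cos(2\pi e/q)\ge\frac12$ for both LWE and LPN.

Expand each cosine into two exponentials and average over $a_i$ and the errors. Before the negation in Step 2, this gives
$$\mathbb E\prod_{c\in J}x_c=(\eta/2)^{|J|}\cdot\#\{\text{relations on }J\}.$$
Hence, after the negation, for each $c'\notin W$ the signs on $W\cup\{c'\}$ have density
$$1+\operatorname{sign}(\Delta_k)\,\beta\prod_{c\in W}x_c,\qquad\text{where }\beta\ge4^{-k},\tag{3}$$
relative to uniform signs.

By (1),
$$F(N_W(y))=\sum_{J\subseteq W}\Delta_{|J|}\prod_{c\in J}\mathbf 1[p_c<y].$$
Under uniform signs, $\mathbb E\,x_c=0$ and $\mathbb E\big(x_c\mathbf 1[p_c<y]\big)=\min(y,1-y)$. Only the term $J=W$ correlates with $\prod_{c\in W}x_c$, so
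$$\mathbb E_{\rm IC}\Big[F(N_W(y))\prod_{c\in W}x_c\Big]=\Delta_k\min(y,1-y)^k.$$
Set $y=\frac12$ for approvals, and integrate over $y\in[0,1]$ for rankings. In both cases, (3) gives
$$\mathbb E\,g(W)\ge\bar g+\frac{\beta|\Delta_k|2^{-k}}{k+1}\ge\bar g+\gamma.$$
By Hoeffding's inequality, the average normalized contribution to $W$ is at least $\bar g+3\gamma/4$, except with probability $2^{-d}$. Thus $W$ reaches $t$.

**Step 4. Build the distinguisher.** We first check that the same threshold works for Monroe. A Monroe score never exceeds the CC score, so the bound in Step 2 still holds.

In Step 3, assign each agent to the member of $W$ with the smallest $p_c$. This attains the CC score. The density (3) is symmetric in the members of $W$. Therefore each member receives $n/k\pm n^{2/3}$ agents, except with probability $2^{-d}$. Reassigning at most $k(n^{2/3}+1)$ agents makes the assignment feasible. Each reassignment costs at most 2 in normalized units, and the total cost is below $\gamma n/4$. So $W$ still reaches $t$.

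Now run the heuristic on the profile built from $Y$, with inputs $k$ and $t$, and accept if it answers NO. For uniform $Y$, we accept with probability at least $m^{-K}-2^{-d}$. Under (2), we accept with probability $2^{-\Omega(d)}$, because the heuristic is errorless.

Finally, suppose we receive $n$ challenge samples $(a_i,y_i)$. Put the $y_i$ in a uniformly chosen column of $Y$. Generate the earlier columns by (2) with fresh secrets, and the later columns uniformly. The acceptance probabilities telescope over the chosen column, giving advantage at least $m^{-K-1}/2$. The runtime is $\mathrm{poly}(m)$. ∎

Brute force takes time $m^k\,\mathrm{poly}(m,n)$. For the standard rules, the same proof gives a nearly matching bound.

**Corollary 1.** *Consider CC, Monroe, PAV or Harmonic Borda with $m=n=2^{20k}$. An algorithm for SCORE with expected runtime $m^{o(k/\log k)}$ under IC yields an LWE distinguisher, for a prime modulus in $[d,2d]$, with runtime $2^{o(d)}$ and advantage $2^{-o(d)}$.*

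*Proof.* We have $|\Delta_k|=1$ for the CC weights and $|\Delta_k|=1/k$ for the harmonic weights. So every large $k$ works with $\gamma=16^{-k}=m^{-1/5}$. Take $k=\lceil\sqrt{d\log d}\rceil$ and stop the algorithm at twice its runtime bound. All estimates in Steps 2–4 remain valid, and $m^{o(k/\log k)}=2^{o(d)}$. ∎

## 4 Worst-Case to Average-Case Hardness of PAV

We now allow algorithms to err. In this section and the next, the rule is any Thiele rule with $w_1>w_2>\dots>0$, such as PAV.

Let $n$ range over large even integers. Fix polynomially bounded, efficiently computable functions $m=m(n)$ and $k=k(n)$ with $n^{18}\le k\le m/2$. Put $\mu_t=m\Pr(\mathrm{Bin}(n,\frac12)\ge t)$. We assume that $k$ is *regular*, meaning that some integer $\tau$ satisfies
$$\mu_{\tau+1}\le(1-2/n^2)k,\qquad\mu_\tau\ge(1+2/n^2)k.\tag{4}$$

**Example 2.** The size $k=\lfloor m/2\rfloor$ is regular, with $\tau=n/2$. In general, a size can fail (4) only if it is within a factor $1\pm3/n^2$ of some $\mu_t$. Thus all but an $O(1/n)$ fraction of sizes are regular.

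Write the profile as a matrix $A\in\{0,1\}^{n\times m}$, and let $\sigma_c$ be the sum of column $c$. Let $S$ be the sum of the $k$ largest $\sigma_c$. Write $S=un+r$ with $0\le r<n$. A committee is *balanced* if $r$ agents have utility $u+1$ and the others have utility $u$.

No committee has total utility above $S$, and $F$ is strictly increasing and strictly concave. Hence, if a balanced committee exists, the optimal committees are exactly the balanced ones.

**Lemma 1.** *Under IC, a balanced committee exists with probability $1-e^{-\Omega(n)}$. Moreover, $r$ is within total variation distance $e^{-\Omega(n)}$ of uniform on $\{0,\dots,n-1\}$.*

*Proof.* Many alternatives tie for the last seats. We show that exchanges among them can move single units of utility between any two agents.

**Step 1. Locate the tie.** By (4) and the bounds on $m$ and $k$, we have $n/3\le\tau\le2n/3$. Let $H=\{c:\sigma_c>\tau\}$ and $T=\{c:\sigma_c=\tau\}$. By Chernoff bounds, with probability $1-e^{-\Omega(k/n^4)}$,
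$$|H|\le k-k/n^2,\qquad|H|+|T|\ge k+k/n^2.\tag{5}$$
In that case $S=k\tau+\sum_cX_c$, where $X_c=\max(\sigma_c-\tau,0)$. Every committee with $H\subseteq W\subseteq H\cup T$ then has total utility $S$.

Condition (4) gives $\Pr(\sigma_c=\tau)\ge4k/(mn^2)$. Also,
$$\Pr(\sigma_c=\tau+1)=\frac{n-\tau}{\tau+1}\Pr(\sigma_c=\tau)\ge\tfrac14\Pr(\sigma_c=\tau).\tag{6}$$
So $X_c$ takes each of the values 0 and 1 with probability at least $k/(mn^2)$. For every $\xi\not\equiv0\pmod n$, it follows that
$$\big|\mathbb E\,e^{2\pi\mathrm i\xi X_c/n}\big|\le1-\frac{2k}{mn^2}\Big(1-\cos\frac\pi n\Big)\le1-\frac{4k}{mn^4}.$$
The $X_c$ are independent. Thus all nontrivial Fourier coefficients of $\sum_cX_c\bmod n$ have modulus at most $e^{-4k/n^4}$. This proves the statement about $r$.

From now on, condition on column sums that satisfy (5). The columns are independent, and each is uniform among the binary vectors with its sum.

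**Step 2. Find switches.** Consider a group of $n^2$ columns from $T$, forming a matrix $Z$. An *$(i,j)$-switch* is a pair $(P,Q)$ of disjoint subsets of the group such that
$$Z\mathbf 1_P-Z\mathbf 1_Q=\mathbf 1_{\{i\}}-\mathbf 1_{\{j\}}.$$
All columns have sum $\tau$, so $|P|=|Q|$. We claim that, for fixed $i\ne j$, a switch exists with probability at least $4/(9n^2)$.

Since $2^{n^2}>(n^2+1)^n$, two subsets of the group have the same sum. So $Zz=0$ for some nonzero $z\in\{0,\pm1\}^{n^2}$. Let $E_{ij}$ be the event that some such $z$ has a column $c$ in its support with $Z_{ic}\ne Z_{jc}$. Every outcome satisfies $E_{ij}$ for at least $2\tau(n-\tau)\ge4n^2/9$ ordered pairs. By symmetry, $\Pr(E_{ij})\ge4/9$.

For $Z\in E_{ij}$, exchange the entries $Z_{ic}$ and $Z_{jc}$. The resulting matrix $Z'$ has the same column sums, and $Z'z=\pm(\mathbf 1_{\{i\}}-\mathbf 1_{\{j\}})$. Thus $Z'$ has an $(i,j)$-switch. Each $Z'$ arises from at most $n^2$ matrices $Z$, one for each choice of $c$. This proves the claim.

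**Step 3. Build a nearly balanced committee.** Reserve $\lfloor k/n^4\rfloor$ disjoint groups in $T$. Label each group with an independent uniform ordered pair $(i,j)$ of distinct agents. Choose a uniform $(i,j)$-switch $(P,Q)$ in it, or put $P=Q=\emptyset$ if there is none. By a Chernoff bound, with probability $1-e^{-\Omega(n)}$, every pair obtains at least $k/(5n^8)$ switches.

Form $W_0$ from $H$ and all the sets $Q$. Fill the remaining seats with the lowest-indexed unreserved members of $T$. This is possible by (5), since at most $k/n^2$ columns are reserved. The total utility of $W_0$ is $S$.

Consider the difference between the utilities of two fixed agents. The sets $Q$ contribute at most $k/n^4$ independent terms in $[-n^2,n^2]$. These have mean zero, because the construction is symmetric in the agents. Given the groups, the other members contribute at most $k$ independent mean-zero terms in $[-1,1]$.

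By Hoeffding's inequality, each of the two sums has absolute value at most $\sqrt{kn}$, except with probability $2e^{-n/2}$. So, with probability $1-e^{-\Omega(n)}$, every utility is within $3\sqrt{kn}$ of both $u$ and $u+1$.

**Step 4. Remove the imbalance.** Give $r$ agents the target $u+1$ and the others the target $u$. While some agent $i$ is below her target, some agent $j$ is above hers. Take an unused $(i,j)$-switch and replace its $Q$ by its $P$. Each pair is needed at most $3\sqrt{kn}$ times. This is less than $k/(5n^8)$, because $k\ge n^{18}$. ∎

In particular, the optimal score almost always equals $(n-r)F(u)+rF(u+1)$, which is easy to compute. The difficulty lies in finding a committee that attains it.

**Theorem 2 (Worst-Case to Average-Case Reduction).** *Fix $\varepsilon>0$ and a model that covers IC. If COMMITTEE has a heuristic with success probability $1-n^{-\varepsilon}$ for the parameters above, then SIVP can be approximated within a polynomial factor on every lattice in randomized polynomial time.*

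*Proof.* We may assume that $\varepsilon<1$ and, by Proposition 1, that the model is IC. By Lemma 1, with probability at least $2n^{-\varepsilon}$, a balanced committee exists and $r\le3n^{1-\varepsilon}$. So, with probability at least $n^{-\varepsilon}$, the heuristic outputs a committee $W$ in which all but $3n^{1-\varepsilon}$ agents have utility $u$.

Given $d$, take $n=2d^{\lceil2/\varepsilon\rceil}$. Let $q=2^\ell$ be the least power of two that is at least $8dm$. Let $M\in\mathbb Z_q^{d\times m}$ be uniform, with rows $M_1,\dots,M_d$. Draw a uniform row $y_0\in\mathbb Z_q^m$, and set $y_t=y_0+M_t$ for $1\le t\le d$.

For $0\le t\le d$ and $0\le j<\ell$, create a *special* agent who approves $c$ exactly when bit $j$ of $y_{t,c}$ is 1. Give the remaining agents uniform ballots, shuffle all agents uniformly, and run the heuristic.

The profile has law IC and is independent of the shuffle. Given the profile and $W$, the special agents therefore occupy uniformly random positions. There are $(d+1)\ell=O(d\log d)\le n^\varepsilon/6$ of them. On the event above, they all have utility $u$ with probability at least $\frac12$. In that case,
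$$\sum_{c\in W}y_{t,c}\equiv u(2^\ell-1)\pmod q\qquad\text{for every }0\le t\le d.$$
Subtracting the equation for $t=0$ gives $M\mathbf 1_W\equiv0$. This happens with probability at least $n^{-\varepsilon}/2$, so Fact 1 applies. ∎

## 5 Hardness of PAV at Every Constant Success Probability

Theorem 2 uses only elections with small $r$. In a typical election, a constant fraction of the agents receive an extra unit, and the heuristic can choose which ones. The next theorem handles these elections too.

**Theorem 3 (Strong Average-Case Hardness).** *Fix $\delta>0$ and a model that covers IC. Under Assumption 1, COMMITTEE has no heuristic with success probability $\delta$ for the parameters of Section 4. Such a heuristic would give an LWE distinguisher for a modulus $2^{\Theta(\log^3d)}$, with runtime $2^{O(\log^2d)}$ and advantage $1/\mathrm{poly}(d)$.*

*Proof.* Again we may assume IC. The idea is to compare two variances. An entry of a random ballot has variance $\frac14$. The utility of a random agent in a balanced committee has variance $\theta(1-\theta)$, where $\theta=r/n$. This is smaller unless $\theta=\frac12$. So the heuristic finds a sum of columns that is slightly less spread out than a single column. We make this shrinking exact in distribution and then repeat it.

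**Step 1. Fix the remainder.** Let $\lambda=\delta/10$. By Lemma 1, the probability that $r/n$ is within $\lambda$ of $0$, $\frac12$ or $1$ is at most $4\lambda+o(1)$. Hence there is a value of $r$ outside these ranges for which the following event has probability at least $\delta/(2n)$:

> The heuristic outputs a committee whose utility vector is a constant vector plus some $f\in\{0,1\}^n$ with exactly $r$ ones.

Call such a run *useful*. Usefulness can be checked efficiently. Fix this $r$, and put $\theta=r/n$ and $\rho=4\theta(1-\theta)$. Then $2\lambda\le\rho\le1-4\lambda^2$.

**Step 2. Shrink binomial vectors.** Let $B_L$ be the law of a sum of $L$ independent differences of two fair bits. Thus $B_L(x)=4^{-L}\binom{2L}{L+x}$.

**Claim 3.** *Let $D$ be large, $L\ge D^4$ and $(LD)^2\le\lambda n/8$. Put $L'=\lfloor\rho L(1-1/D)\rfloor$. There is a poly-time procedure that takes independent vectors $v_1,\dots,v_m\sim B_L^{\otimes D}$ and outputs a $k$-set $W$ with probability at least $1/n^2$. Conditioned on an output, $\sum_{c\in W}v_c$ has law exactly $B_{L'}^{\otimes D}$.*

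*Proof.* For each of the $D$ coordinates, create $L$ *positive* and $L$ *negative* special agents. Draw their approvals of $c$ uniformly, conditioned on the number of positive approvals minus the number of negative approvals being that coordinate of $v_c$. Since $v_c\sim B_L^{\otimes D}$, all these approvals are independent fair bits. Add uniform ballots to reach $n$ agents, shuffle, and run the heuristic. Give up unless the run is useful.

Let $v=\sum_{c\in W}v_c$. The constant part of the utilities cancels. So each coordinate of $v$ is the sum of $f$ over its positive agents minus the sum of $f$ over its negative agents.

The shuffle is independent of the profile. Hence the values of $f$ on the $N=2LD$ special agents form a sample without replacement. A given pattern with $j$ ones has probability at least
$$\theta^j(1-\theta)^{N-j}\Big(1-\frac N{\lambda n}\Big)^N\ge\frac12\,\theta^j(1-\theta)^{N-j}.$$
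Keep the observed pattern with probability equal to the right-hand side divided by its true probability. We keep it with overall probability $\frac12$, and the kept pattern consists of independent Bernoulli$(\theta)$ bits.

The difference of two such bits equals each of $\pm1$ with probability $\rho/4$. Equivalently, it has law $B_1$ with probability $\rho$ and is zero otherwise. Thus the coordinates of $v$ are now independent, with common law
$$\nu=\mathbb E\,B_K,\qquad K\sim\mathrm{Bin}(L,\rho).$$

For $|x|\le K$,
$$\frac{B_{K+1}(x)}{B_K(x)}=\frac{(2K+2)(2K+1)}{4\big((K+1)^2-x^2\big)}\ge\frac K{K+1}.$$
So $B_K\ge(L'/K)B_{L'}$ pointwise whenever $K\ge L'$. Since $\rho L\ge D^3$, Chebyshev's inequality gives $|K-\rho L|\le\rho L/D$ with probability at least $1-1/D$. On that event, $1\ge L'/K\ge1-3/D$. Therefore $\nu\ge(1-4/D)B_{L'}$ pointwise.

Writing $v=(v^{(1)},\dots,v^{(D)})$, output $W$ with probability
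$$\prod_{j=1}^D\frac{(1-4/D)\,B_{L'}(v^{(j)})}{\nu(v^{(j)})}.$$
This last test accepts with probability $(1-4/D)^D\ge e^{-5}$, and the accepted sum has the required law. The overall success probability is at least $\delta e^{-5}/(4n)\ge1/n^2$. ∎

**Step 3. Encode LWE samples.** Let $b$ be the power of two in $[d^{12},2d^{12})$. Set
$$h=\lceil\log^2d\rceil,\quad q=b^h,\quad D=dh\le d^2,\quad L_0=d^{30},\quad n=2d^{65}.$$

First make the secret short, following Applebaum et al. (2009). Except with probability $2^{-d}$, the first $2d$ samples contain $d$ whose vectors form the rows of an invertible matrix $M$. Let $y_0$ be their labels. Replace each later sample $(a,y)$ by
$$\big(-M^{-\top}a,\;y-a^\top M^{-1}y_0\big).$$
Uniform samples stay uniform. LWE samples become LWE samples whose secret is the error vector of $y_0$.

Next expand each entry $z$ of each sample vector into $h$ digits. Draw $x_0$ from $B_{L_0}$ conditioned on $x_0\equiv z\pmod b$. Continue with $(z-x_0)/b\in\mathbb Z_{q/b}$, which is uniform and independent of $x_0$. This produces independent digits with
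$$z\equiv\sum_{j<h}b^jx_j\pmod q.$$

The nontrivial Fourier coefficients of $B_{L_0}$ modulo $b$ are at most $\cos^{2L_0}(\pi/b)\le e^{-d^6}$. So each expanded vector is within total variation distance $Db\,e^{-d^6}$ of $B_{L_0}^{\otimes D}$. This error is negligible over all the samples we use.

**Step 4. Iterate and distinguish.** Set $L_{t+1}=\lfloor\rho L_t(1-1/D)\rfloor$, and let $R$ be the first index with $L_R<D^4$. Then $R=O(\log d)$, and Claim 3 applies at each level $t<R$.

The expanded vectors form level 0. To make one vector at level $t+1$, apply Claim 3 to fresh batches of $m$ level-$t$ vectors until it succeeds. The resulting vectors are independent with law $B_{L_{t+1}}^{\otimes D}$. Allow $n^3$ attempts each time. One level-$R$ vector then needs at most $(mn^3)^R=2^{O(\log^2d)}$ samples, and the probability of running out of attempts is negligible.

This final vector is the sum of the expansions of $k^R$ distinct samples. Its coordinates have absolute value at most $L_R<d^8$. Let $(a^*,y^*)$ be the sum of these samples, represented with entries in $(-q/2,q/2]$. Recombining the digits gives
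$$\|a^*\|_\infty\le2d^8q/b\le2q/d^4.$$
Accept if such a sum was found and $|y^*|\le q/10$.

In the LWE case, all secret entries and all errors used have absolute value at most $d$, except with probability $2^{-\Omega(d)}$. Then
$$|y^*|\le2q/d^2+dk^R<q/10,$$
because $k^R=2^{O(\log^2d)}$ and $q=2^{\Theta(\log^3d)}$. In the uniform case, the choice of samples does not depend on their labels. So $y^*$ is uniform, and it passes the test with probability at most $\frac14$.

Finally, we need not know $r$. Guess it uniformly among the values allowed in Step 1. For every guess, the probability of finding a sum with $\|a^*\|_\infty\le2q/d^4$ is the same in both cases. Thus a wrong guess lowers the advantage by at most $2^{-\Omega(d)}$. The correct guess gives advantage $\frac34-o(1)$, so the overall advantage is at least $1/(2n)$. ∎

PAV can also be applied to rankings, by treating the top half of each ranking as approved. The Appendix proves the following consequence.

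**Corollary 2.** *Suppose in addition that $m$ is even and $m\ge k^3$. Then Theorems 2 and 3 hold for the top-half version of the rule in every neutral model of rankings.*

## 6 Summary and Future Work

Under subexponential LWE, we classified the smoothed complexity of all Thiele and Borda-based OWA rules and of the Monroe rule. In any model that covers IC, noise makes none of the nonseparable rules efficient. For PAV, hardness under IC follows from a worst-case assumption and extends to algorithms that may err.

Theorem 1 concerns errorless algorithms, and we do not know how to remove this restriction for CC or Monroe. Theorems 2 and 3 need $k\ge n^{18}$. We have not optimized this exponent, but elections with more agents than alternatives seem to require another idea. It would also be interesting to base Theorem 3 on polynomial hardness alone.

## Broader Impact

These results caution against assuming that exact committee rules become easy on large noisy electorates. They are asymptotic and concern exact optimization. They do not rule out approximation algorithms or fast solvers for structured elections.

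## Appendix: Proofs

**Proof of Claim 1.** We adapt the approximate-degree argument of Nisan and Szegedy (1994). Put $\phi(j)=w_{j+1}$. Choose $j_0$ with $\kappa=|\phi(j_0+1)-\phi(j_0)|>0$, and an integer $C>32/\kappa$. Let $J=C\ell^2-1$.

Suppose that $|\Delta_k|<k^{-3k}$ for all $k\in[\ell,C\ell^2]$. By (1), $\phi(j)=\sum_i\binom ji\Delta_{i+1}$. Consider the polynomial $p(x)=\sum_{i<\ell}\binom xi\Delta_{i+1}$. For large $\ell$ and all integers $0\le j\le J$,
$$|\phi(j)-p(j)|\le\sum_{i\ge\ell}J^i\ell^{-3i}\le\sum_{i\ge\ell}(C/\ell)^i\le\kappa/4.$$

Let $\Lambda=\max_{[0,J]}|p'|$. The mean value theorem on $[j_0,j_0+1]$ gives $\Lambda\ge\kappa/2$. Since $|p|\le2$ at the integers of $[0,J]$, we have $|p|\le2+\Lambda/2$ on the whole interval. The Markov brothers' inequality now gives
$$\Lambda\le\frac{2\ell^2}J\max_{[0,J]}|p|\le\frac4C\Big(2+\frac\Lambda2\Big).$$
Hence $\Lambda\le16/C<\kappa/2$, a contradiction. ∎

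**Proof of Claim 2.** The modulus $q$ is prime, and two nonzero vectors with different supports are linearly independent over $\mathbb Z_q$. The corresponding linear combinations of the secrets are therefore independent and uniform.

Let $X$ count the transversals whose secrets sum to zero. Its mean is $\zeta=\lfloor m/k\rfloor^kq^{-d}\ge q^d$. By pairwise independence and Chebyshev's inequality, $\Pr(X\le\zeta/2)\le4/\zeta$.

For a fixed transversal $W$, there are at most $3^{k+1}m$ signed vectors whose support $J$ is nonempty, differs from $W$, and satisfies $|J\setminus W|\le1$. Conditioned on $\sum_{c\in W}s_c=0$, each is a relation with probability $q^{-d}$. So the expected number of zero-sum transversals with an unwanted relation is at most $3^{k+1}mq^{-d}\zeta$.

By Markov's inequality, this number is below $\zeta/2$, except with probability $2\cdot3^{k+1}mq^{-d}$. Both failure probabilities are $2^{-\Omega(d)}$, and outside them a suitable transversal exists. ∎

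**Proof of Corollary 2.** By Proposition 1, we have a heuristic for IC rankings. Given an IC approval profile $A$, let each agent rank her approved alternatives first, ordering both parts uniformly at random. These rankings have law IC. Let $A'$ be their top-half approval profile. It suffices to show that $A$ and $A'$ have the same optimal committees with probability $1-o(1/n)$.

Put $z=\sqrt{mn}$. With probability $1-e^{-\Omega(n)}$, every ballot of $A$ has size $m/2\pm z$. Call an alternative *bad* if its columns in $A$ and $A'$ differ and one of them has sum at least $\tau$. On the preceding event, a bad alternative is within $z+1$ positions of the middle for some agent. It is also among the top $m/2+z$ positions for at least $\tau-1$ other agents.

The positions of a fixed alternative are independent and uniform. So the expected number of alternatives with these two properties is at most
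$$n(2z+3)\Pr\big(\mathrm{Bin}(n-1,\tfrac12+\tfrac zm)\ge\tau-1\big)\le n(2z+3)\Big(1+\frac{2z}m\Big)^n\frac{2\mu_\tau}m.$$
By (4) and (6), $\mu_\tau\le5\mu_{\tau+1}\le5k$. The bound is therefore $O(n^{3/2}k/\sqrt m)=o(1/n)$.

Suppose that no alternative is bad, that (5) holds, and that $A$ has a balanced committee. The two profiles then have the same columns of sum at least $\tau$, and there are at least $k$ such columns. They consequently have the same value of $S$ and the same balanced committees. These are the optimal committees of both. ∎
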